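\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\sC}{\mathsf C}
\newcommand{\NC}{\mathrm N\mathsf C}
\newcommand{\KC}{\mathbb K\mathsf C}
\newcommand{\ga}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\li}{\ensuremath{L_\infty}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
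\newcommand{\Coder}{\operatorname{Coder}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}[1]{[\![#1]\!]}

\title{Simultaneous deformations of diagrams of algebras via derived brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorem of Fr\'egier and Zambon on simultaneous deformations from one morphism to diagrams of arbitrary shape. The governing \li-algebra is built from derived brackets by an explicit recursion. This gives an explicit \li-structure on the Gerstenhaber--Schack complex of any diagram of Lie algebras, of \li-algebras, or of algebras over a Koszul operad. We also construct, for every operad with a minimal model, a resolution of the operad of diagrams with the generators and principal part conjectured by Markl.
\end{abstract}

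\section*{Introduction}

Fr\'egier and Zambon \cite[Thm.~3]{FZ}, \cite{FZgeo} used Voronov's derived brackets \cite{V1,V2} to construct the \li-algebra that governs the simultaneous deformations of two algebras and a morphism between them. Most diagrams, such as commutative squares, presheaves and group actions, also have relations. The relations add equations to the deformation problem, and their syzygies add higher brackets. Derived brackets alone produce neither.

The derived bracket method has since been extended to non-abelian complements by Bandiera \cite{Ba}, and to several morphisms of associative algebras with a common target by Barmeier and Fr\'egier \cite{BF}. For diagrams of arbitrary shape, explicit \li-structures on the Gerstenhaber--Schack complex \cite{GS} are known in the \emph{associative} case, by work of Hawkins \cite{Ha} and of Dinh Van, Hermans and Lowen \cite{DL,DHL}. For other kinds of algebras there are abstract models for formal deformations \cite{Hi,Pr}, and there is the operadic method \cite{FMY}, whose input is a resolution of the operad of diagrams. Markl \cite[\S6]{Ma} conjectured the form of such resolutions. Doubek \cite[Thm.~3.15]{Do} proved a version of the conjecture for Koszul operads generated in a single arity and degree, with a differential whose tail is not explicit. We know of no explicit construction for general diagrams of Lie algebras.

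In this paper we prove the Fr\'egier--Zambon theorem for every shape. Our main result, Thm.~\ref{main}, attaches an explicit \li-algebra to a family of V-data indexed by a small category and to any simplicial set over that category. Its Maurer--Cartan elements are the homotopy coherent diagrams satisfying a gauge condition, and Thm.~\ref{retract} shows that this condition loses nothing. For ordinary algebras they are exactly the diagrams in the usual sense. As in \cite{FZ}, the deformations need not be formal and no operads are used.

Two known ideas enter the construction. Coherent diagrams are described by cubes, following Boardman and Vogt \cite{BV,Vo}; Pridham \cite{Pr} uses such cubes in deformation theory. The gauge is fixed by a contraction of polynomial forms, as in the work of Getzler \cite{Ge}, Fiorenza and Manetti \cite{FM} and Bandiera \cite{Ba2}. What has to be added is a way to fix the gauge when the boundary conditions on each cube depend non-linearly on the other cubes.

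\medskip
\noindent\textbf{Outline of the paper.}
In \S\ref{sec:main} we prove Thm.~\ref{main} and \ref{retract} and compute the unary bracket. In \S\ref{sec:lie} we treat diagrams of \li-algebras and of Lie algebras. In \S\ref{sec:op} we show that our formulas give an explicit resolution for every Koszul operad (Thm.~\ref{koszul}), a case singled out in \cite[\S6]{DP}. We then remove the restrictions on the operad from Doubek's existence theorem (Thm.~\ref{markl}).

\section{\li-algebras via derived brackets and coherent diagrams}\label{sec:main}

We work over a field $\KK$ of characteristic zero. Differentials have degree one, products and limits are taken degreewise, and the Koszul sign rule is used throughout.

\subsection{Background on \li-algebras}

As in \cite[\S1.1]{FZ} we use curved $\li[1]$-algebras, whose multibrackets $m_n=\{\cdots\}$, $n\geq0$, are graded symmetric of degree one. We will describe them through their Maurer--Cartan function.

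The letter $R$ denotes a unital graded commutative algebra, and $R[\eps]=R\oplus\eps R$ with $\eps$ of degree $-1$. If $V$ has a complete descending filtration $\cF$, we put
\[R\widehat\otimes V=\varprojlim R\otimes V/\cF^kV,\qquad V(R)=(R\widehat\otimes V)_0 .\]
A space without a filtration is regarded as discrete. For a product $W=\prod W^i$ of such spaces we put $R\widehat\otimes W=\prod R\widehat\otimes W^i$ and $W(R)=\prod W^i(R)$.

\begin{lem}\label{points}
Let $Q\colon W(R)\to(R\widehat\otimes W)_1$ be maps, natural in $R$, such that
\begin{equation}\label{homological}
Q(x+\eps Q(x))=Q(x)\qquad\text{over }R[\eps].
\end{equation}
Then $W$ has a unique curved $\li[1]$-structure with $Q(x)=\sum_n\frac1{n!}\{x,\dots,x\}$ for all $x\in(R\otimes W)_0$. The sum is finite in every $W^i/\cF^kW^i$.
\end{lem}

\begin{proof}
Let $V\subset W$ be a finite dimensional graded subspace and $u\in S(V^*)\otimes V$ the canonical element. Every element of $(R\otimes V)_0$ is the image of $u$ under an algebra map $S(V^*)\to R$. The image of $Q(u)$ in $S(V^*)\otimes W^i/\cF^kW^i$ is a polynomial. The part of $Q(u)$ of order $n$ lies in $S^n(V^*)\otimes W$ and defines $m_n$ on $V$. By naturality these definitions agree as $V$ grows, and they give the stated formula.

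Over the finite dimensional algebras $S(V^*)/S^{>N}(V^*)$ no completion occurs, and \eqref{homological} reads $\sum_{i,j}\frac1{i!j!}m_{j+1}(m_i(u,\dots,u),u,\dots,u)=0$. These are the curved $\li[1]$-relations.
\end{proof}

For a commutative dg algebra $(A,d_A)$ we set
\[MC(W;A)=\{x\in W(A): d_Ax+Q(x)=0\},\qquad MC(W)=MC(W;\KK).\]
If $x\in MC(W)$, then $y\mapsto Q(x+y)$ satisfies \eqref{homological} and vanishes at $0$. It defines the \emph{twisted} $\li[1]$-algebra $W^x$, which is not curved.

\subsection{V-data over a category}

A \emph{positive triple} $(L,\ga,P)$ consists of a graded Lie algebra $L$, an abelian subalgebra $\ga$, and a projection $P\colon L\to\ga$ whose kernel is a subalgebra, together with a complete filtration $L=\cF^0L\supset\cF^1L\supset\cdots$ such that
\[[\cF^iL,\cF^jL]\subset\cF^{i+j}L,\qquad P(\cF^iL)\subset\cF^iL,\qquad\ga\subset\cF^1L.\]
For $\Phi\in\ga(R)$ we write $P_\Phi=P\circ e^{[\cdot,\Phi]}$, as in \cite{FZ}. If $\Delta\in L_1$ and $[\Delta,\Delta]=0$, then $P_\Phi\Delta=0$ is the Maurer--Cartan equation of Voronov's curved $\li[1]$-algebra $\ga^P_\Delta$.

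\begin{df}\label{vdata}
A \emph{V-data over a small category} $\sC$ consists of
\begin{itemize}
\item a graded Lie algebra $L$;
\item for each arrow $f$, a positive triple $(L_f,\ga_f,P)$ and a morphism of graded Lie algebras $L\to L_f$, omitted from the notation;
\item continuous composition maps $\circ\colon\ga_g(R)\times\ga_f(R)\to\ga_{gf}(R)$, natural in $R$ and associative, with units $1_c\in(\ga_{\id_c})_0$.
\end{itemize}
We require that $P_{1_c}\Delta=0$ for all $\Delta\in(R\otimes L)_1$, and that over $R[\eps]$
\begin{equation}\label{equiv}
(\Psi+\eps P_\Psi\Delta)\circ(\Phi+\eps P_\Phi\Delta)=\Psi\circ\Phi+\eps P_{\Psi\circ\Phi}\Delta .
\end{equation}
\end{df}

Condition \eqref{equiv} says that the action of $L$ by derived brackets respects composition. Any positive triple is a V-data over $\{0\to1\}$, with $L_{\id}=0$.

\begin{lem}\label{bianchi}
Let $(A,D)$ be a commutative dg algebra and $\Delta\in(A\otimes L)_1$. For $\Phi\in\ga_f(A)$ put $\kappa(\Phi)=D\Phi+P_\Phi\Delta$.
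\begin{itemize}
\item[1)] $D\kappa(\Phi)+P_\Phi[\Delta,\kappa(\Phi)]=P_\Phi\big(D\Delta+\tfrac12[\Delta,\Delta]\big)$.
\item[2)] The maps $\Phi\mapsto\Phi+\eps\kappa(\Phi)$ preserve units and composition. In particular, solutions of $\kappa=0$ are closed under composition.
\end{itemize}
\end{lem}

\begin{proof}
1) Since $\ga_f$ is abelian and $\ker P$ is a subalgebra, we have $P[y,z]=P[Py,z]+P[y,Pz]$. Apply this to $y=z=e^{[\cdot,\Phi]}\Delta$. As the automorphism $e^{[\cdot,\Phi]}$ fixes $\ga_f$, we get $\frac12P_\Phi[\Delta,\Delta]=P_\Phi[\Delta,P_\Phi\Delta]$. Add the identity $D(P_\Phi\Delta)=P_\Phi(D\Delta)-P_\Phi[\Delta,D\Phi]$.

2) The map $\Phi\mapsto\Phi+\eps D\Phi$ is induced by an algebra morphism $A\to A[\eps]$, so it preserves composition. Follow it by the map in \eqref{equiv}, taken with a second variable $\eps'$, and then set $\eps'=\eps$.
\end{proof}

\subsection{Coherent diagrams}\label{sec:coh}

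Fix a V-data over $\sC$ and a simplicial set $K$ with a map to the nerve $\NC$. The main example is $K=\NC$. For $\sigma\in K_p$ let $\ga_\sigma=\ga_f$, where $f$ is the composite of the $p$ arrows of $\sigma$. Let $\sigma[i,j]$ be the face with vertices $i,\dots,j$.

Let $(\Omega_n,d)$ be the algebra of polynomial forms on the cube with coordinates $s_1,\dots,s_n$, and $\Omega_{-1}=\Omega_0=\KK$. A monotone map $\theta\colon[q]\to[p]$ with $\theta(0)=0$ and $\theta(q)=p$ induces, functorially, a map of cubes
\[\hat\theta(s_1,\dots,s_{q-1})_j=\prod_{\theta(i)=j}s_i\qquad(0<j<p).\]

\begin{df}
A \emph{cubical family} over $R$ consists of elements $\Phi_\sigma\in\ga_\sigma(\Omega_{p-1}\otimes R)$, for all $p\geq0$ and $\sigma\in K_p$, such that
\begin{itemize}
\item[(C0)] $\Phi_\sigma$ is the unit if $p=0$;
\item[(C1)] $\Phi_{\theta^*\sigma}=\hat\theta^*\Phi_\sigma$ for all $\theta$ as above;
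\item[(C2)] $\Phi_\sigma|_{s_i=0}=\Phi_{\sigma[i,p]}\circ\Phi_{\sigma[0,i]}$ for $0<i<p$.
\end{itemize}
In (C2) the two factors are forms in $s_{i+1},\dots,s_{p-1}$ and in $s_1,\dots,s_{i-1}$. A \emph{coherent diagram} over a commutative dg algebra $A$ is a pair consisting of $\Delta\in(A\otimes L)_1$ and a cubical family $\Phi$ over $A$, with
\[d_A\Delta+\tfrac12[\Delta,\Delta]=0,\qquad(d+d_A)\Phi_\sigma+P_{\Phi_\sigma}\Delta=0\quad\text{for all }\sigma.\]
A coherent diagram over $\KK$ is \emph{strict} if all $\Phi_\sigma$ are constant functions.
\end{df}

Condition (C1) includes $\Phi_\sigma|_{s_i=1}=\Phi_{d_i\sigma}$. Thus edges carry morphisms, a triangle $(g,f)$ carries a homotopy from $\Phi_g\circ\Phi_f$ to $\Phi_{gf}$, and so on.

To fix a gauge, define operators on $\Omega_1$ by
\begin{gather*}
e(u+v\,ds)=(1-s)u(0)+s\,u(1),\qquad w(u+v\,ds)=ds\int_0^1v,\\
h(u+v\,ds)=\int_0^sv-s\int_0^1v .
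\end{gather*}
On $\Omega_n=\Omega_1^{\otimes n}$ a subscript indicates the factor acted on, and we put
\[B=\prod_i(1-e_i),\qquad w=w_1\cdots w_n,\qquad H=\sum_iw_1\cdots w_{i-1}h_i,\qquad G=HB.\]
Then $w\alpha=\omega_n\int\alpha$, where $\omega_n=ds_1\cdots ds_n$. The operator $B$ is a projection onto the ideal $J=(\ker e)^{\otimes n}$ of forms that restrict to zero on every face, and $wB=w$. The operators $d,w,H$ preserve $J$, and on $J$
\begin{equation}\label{contr}
dH+Hd=1-w,\qquad H^2=Hw=wH=0,\qquad dw=wd=0.
\end{equation}
For $n=1$ this is immediate, and the general case follows by taking tensor products. For $n=0$ we have $B=w=1$ and $G=0$.

A coherent diagram is \emph{gauge-fixed} if $G\Phi_\sigma=0$ for every non-degenerate $\sigma$. Strict diagrams are gauge-fixed, because $G$ kills constants.

\subsection{The main theorem}

Consider the graded vector space
\[W=L[1]\oplus\prod_{p\geq1}\ \prod_{\substack{\sigma\in K_p\\ \text{non-degenerate}}}\omega_{p-1}\ga_\sigma ,\qquad\text{where }\omega_{p-1}\ga_\sigma\cong\ga_\sigma[1-p].\]
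The shift is treated as an odd operator, so $(ry)[1]=(-1)^{|r|}r\,y[1]$ for $r\in R$ and $y\in L$.

\begin{thm}\label{main}
For every $x=(\Delta[1],(a_\sigma))\in W(R)$ there is exactly one cubical family $\Phi$ such that, for all non-degenerate $\sigma$ of positive dimension,
\begin{equation}\label{rec}
\Phi_\sigma=E_\sigma+a_\sigma-G\big(dE_\sigma+P_{\Phi_\sigma}\Delta\big),\qquad E_\sigma:=(1-B)\Phi_\sigma .
\end{equation}
Put
\begin{equation}\label{Q}
Q(x)=\Big(-\tfrac12[\Delta,\Delta][1],\ \big(w(d\Phi_\sigma+P_{\Phi_\sigma}\Delta)\big)_\sigma\Big).
\end{equation}
\begin{itemize}
\item[1)] $Q$ defines a curved $\li[1]$-structure on $W$. Its Maurer--Cartan series converges at every element of $W_0$.
\item[2)] For every commutative dg algebra $A$, the map $x\mapsto(\Delta,\Phi)$ is a bijection from $MC(W;A)$ to the set of gauge-fixed coherent diagrams over $A$.
\item[3)] If $x\in MC(W)$ and $\tilde x\in W_0$, then $x+\tilde x$ defines a coherent diagram if and only if $\tilde x\in MC(W^x)$.
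\item[4)] Suppose that all $\ga_f$ lie in degrees $\geq0$. Then every coherent diagram over $\KK$ is strict. If $K=\NC$ and $x=(\Delta[1],(\phi_f))\in MC(W)$, then for all $\tilde x=(\tilde\Delta[1],(\tilde\phi_f))\in W_0$,
\[
\begin{cases}
[\Delta+\tilde\Delta,\Delta+\tilde\Delta]=0\\
\phi_f+\tilde\phi_f\in MC\big((\ga_f)^P_{\Delta+\tilde\Delta}\big)\ \text{ for all }f\\
(\phi_g+\tilde\phi_g)\circ(\phi_f+\tilde\phi_f)=\phi_{gf}+\tilde\phi_{gf}\ \text{ for all }g,f
\end{cases}
\Leftrightarrow\ \ \tilde x\in MC(W^x).
\]
Here $\phi_{\id_c}=1_c$ and $\tilde\phi_{\id_c}=0$.
\end{itemize}
\end{thm}

The form $E_\sigma$ depends only on the boundary values of $\Phi_\sigma$, hence only on simplices of lower dimension. Given $E_\sigma$, the proof shows that $pk$ iterations of \eqref{rec} compute $\Phi_\sigma$ modulo $\cF^{k+1}$. So \eqref{rec} and \eqref{Q} are an algorithm for all the multibrackets.

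\begin{rem}
For the category $\{0\to1\}$ we have $W=L[1]\oplus\ga$ and $Q(\Delta[1],\Phi)=(-\frac12[\Delta,\Delta][1],P_\Phi\Delta)$. The twisted algebra is $(L[1]\oplus\ga)^{P_\Phi}_\Delta$, and 3) becomes \cite[Thm.~3]{FZ}. Positivity is slightly stronger than the filtration hypothesis of \cite{FZ}. We need the extra strength to solve \eqref{rec}, which is trivial for one arrow. In the applications it excludes cochains with no inputs, which are allowed in \cite{Ha,DHL}.
\end{rem}

The proof uses two lemmas. The first builds cubical families one skeleton at a time, and the second solves \eqref{rec}.

\begin{lem}\label{extend}
Let $p\geq1$ and let $\Phi$ be a cubical family on the $(p-1)$-skeleton of $K$. For each non-degenerate $\sigma\in K_p$ there is a unique form $E_\sigma$ with $BE_\sigma=0$ and
\[E_\sigma|_{s_i=1}=\Phi_{d_i\sigma},\qquad E_\sigma|_{s_i=0}=\Phi_{\sigma[i,p]}\circ\Phi_{\sigma[0,i]}\qquad(0<i<p).\]
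Extensions of $\Phi$ to the $p$-skeleton correspond bijectively to choices of forms $\Phi_\sigma$ with $B\Phi_\sigma=\Phi_\sigma-E_\sigma$, that is, forms with these boundary values.
\end{lem}

\begin{proof}
The prescribed values agree on the intersection of two faces. This follows from (C1) and (C2) on the $(p-1)$-skeleton and, for the faces $s_i=0$ and $s_j=0$, from associativity. We can therefore apply to them the operator
\[1-B=\sum_{\emptyset\neq I\subset\{1,\dots,p-1\}}(-1)^{|I|+1}\prod_{i\in I}e_i ,\]
and we call the result $E_\sigma$. On a face $s_k=0$ or $s_k=1$, the terms $I$ and $I\cup\{k\}$ cancel for $k\notin I\ne\emptyset$. Only $I=\{k\}$ remains, so $E_\sigma$ has the required boundary values. We have $BE_\sigma=0$ because $Be_i=0$, and $E_\sigma$ is unique because $J\cap\ker B=0$.

Choose forms $\Phi_\sigma$ with these boundary values. Every new simplex of the $p$-skeleton is uniquely of the form $\tau=\rho^*\sigma$, with $\rho\colon[q]\to[p]$ surjective and $\sigma$ non-degenerate. Condition (C1) forces $\Phi_\tau=\hat\rho^*\Phi_\sigma$.

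To check (C1) for $\tau$, factor $\rho\theta=\delta\rho'$ with $\delta$ injective and $\rho'$ surjective. The boundary conditions give $\hat\delta^*\Phi_\sigma=\Phi_{\delta^*\sigma}$. Hence $\hat\theta^*\Phi_\tau=\hat\rho'^*\Phi_{\delta^*\sigma}=\Phi_{\theta^*\tau}$.

To check (C2) for $\tau$ at $i$, let $j=\rho(i)$. If $0<j<p$, then $\hat\rho$ maps the face $s_i=0$ to the face $s_j=0$, and we pull back (C2) for $\sigma$. If $j=0$, then $\Phi_{\tau[0,i]}$ is a unit and $\Phi_\tau$ does not involve $s_1,\dots,s_i$, so both sides equal $\Phi_{\tau[i,q]}$. The case $j=p$ is symmetric.
\end{proof}

\begin{lem}\label{fixed}
Let $\Omega$ be a graded commutative algebra in degrees $0,\dots,N$, and $T\colon\Omega\to\Omega$ a linear map of degree $-1$. Let $\Delta\in(R\otimes L)_1$ and $\Phi_0\in\ga_f(\Omega\otimes R)$.
\begin{itemize}
\item[1)] The equation $\Phi=\Phi_0-T(P_\Phi\Delta)$ has a unique solution, obtained by iteration.
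\item[2)] If $\kappa\in(\Omega\otimes R)\widehat\otimes\ga_f$ satisfies $\kappa=-T(P_\Phi[\Delta,\kappa])$, then $\kappa=0$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $S=TP[\Delta,\cdot]$ preserves the filtration and lowers the $\Omega$-degree, so $S^{N+1}=0$. Let $\Theta(\Phi)=\Phi_0-T(P_\Phi\Delta)$. Since $\ga_f\subset\cF^1$, the condition $\Phi-\Phi'\in\cF^k$ implies
\[\Theta(\Phi)-\Theta(\Phi')\equiv-S(\Phi-\Phi')\mod\cF^{k+1}.\]
So $\Theta^{N+1}$ improves a congruence modulo $\cF^k$ to one modulo $\cF^{k+1}$, and 1) follows by completeness. In 2), $\kappa\in\cF^k$ gives $\kappa\equiv-S\kappa$ modulo $\cF^{k+1}$, hence $\kappa\in\cF^{k+1}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
On the $0$-skeleton there is only one cubical family. Lemmas \ref{extend} and \ref{fixed} give existence and uniqueness of $\Phi$ by induction on skeleta, since $a_\sigma$ and the values of $G$ have coefficients in $J$. By uniqueness, $\Phi$ and $Q$ are natural in $R$.

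For any $\Delta\in(R\otimes L)_1$ and any cubical family $\Phi$, write $\kappa_\sigma=d\Phi_\sigma+P_{\Phi_\sigma}\Delta$. Let $\cN(R)$ be the set of pairs $(\Delta,\Phi)$ such that $G\Phi_\sigma=0$ and $G\kappa_\sigma=0$ for all non-degenerate $\sigma$. We claim that the \emph{coordinate map}
\begin{equation}\label{coord}
\cN(R)\to W(R),\qquad(\Delta,\Phi)\mapsto(\Delta[1],(w\Phi_\sigma)),
\end{equation}
is a bijection, with inverse given by \eqref{rec}.

Put $\Psi=B\Phi_\sigma$ and $\beta=G(dE_\sigma+P_{\Phi_\sigma}\Delta)$. The conditions $G\Phi_\sigma=0$, $w\Phi_\sigma=a_\sigma$ and $G\kappa_\sigma=0$ read
\[H\Psi=0,\qquad w\Psi=a_\sigma,\qquad Hd\Psi=-\beta .\]
By \eqref{contr} they imply $\Psi=a_\sigma-\beta$, which is \eqref{rec}. Conversely, if $\Psi=a_\sigma-\beta$, then \eqref{contr} gives $H\Psi=0$ and $w\Psi=a_\sigma$, and so $Hd\Psi=\Psi-a_\sigma=-\beta$. This proves the claim.

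1) Let $(\Delta,\Phi)\in\cN(R)$ have coordinates $x$, and consider over $R[\eps]$
\[\Delta'=\Delta+\tfrac12\eps[\Delta,\Delta],\qquad\Phi'_\sigma=\Phi_\sigma+\eps\kappa_\sigma .\]
The family $\Phi'$ satisfies (C1) because $\kappa$ commutes with pull-backs. It satisfies (C0) and (C2) by Lemma \ref{bianchi}, 2). By Lemma \ref{bianchi}, 1),
\[\kappa'_\sigma=\kappa_\sigma-\eps\Big(d\kappa_\sigma+P_{\Phi_\sigma}[\Delta,\kappa_\sigma]-\tfrac12P_{\Phi_\sigma}[\Delta,\Delta]\Big)=\kappa_\sigma .\]
Hence $(\Delta',\Phi')\in\cN(R[\eps])$, and its coordinates are $x+\eps Q(x)$. The Jacobi identity gives $[\Delta',\Delta']=[\Delta,\Delta]$. Therefore $Q(x+\eps Q(x))=Q(x)$, and Lemma \ref{points} applies.

2) Take $R=A$. By naturality, $(\Delta-\eps d_A\Delta,\Phi-\eps d_A\Phi)$ also lies in $\cN(A[\eps])$, with coordinates $x-\eps d_Ax$. It equals $(\Delta',\Phi')$ exactly when $(\Delta,\Phi)$ is a coherent diagram. Since \eqref{coord} is injective, this happens exactly when $d_Ax+Q(x)=0$. Finally, every gauge-fixed coherent diagram lies in $\cN(A)$, because $G\kappa_\sigma=-Gd_A\Phi_\sigma=d_AG\Phi_\sigma=0$.

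3) This follows from 2) and the definition of $W^x$.

4) For degree reasons every $\Phi_\sigma$ is a $0$-form. The equation $\kappa_\sigma=0$ then splits into $d\Phi_\sigma=0$ and $P_{\Phi_\sigma}\Delta=0$. For constant families on $\NC$, conditions (C0)--(C2) say that $f\mapsto\Phi_f$ preserves units and composition. Now apply 2) and 3).
\end{proof}

\subsection{The unary bracket}

Let $x\in MC(W)$ be a strict diagram, with $\Phi_\sigma=\phi_\sigma$. For a variable $\eta$ of square zero and of the appropriate degree, define linear maps $b\mapsto\psi\cdot b$ and $b'\mapsto b'\cdot\phi$ by
\[(\psi+\eta b')\circ(\phi+\eta b)=\psi\circ\phi+\eta\,(b'\cdot\phi+\psi\cdot b).\]

\begin{prop}\label{unary}
Let $y=(\xi[1],(\omega_{p-1}b_\sigma))\in W^x$, and put $b_\sigma=0$ for degenerate $\sigma$. The component of $m_1(y)$ in $L[1]$ is $-[\Delta,\xi][1]$. Its component at an edge $\sigma$ is $P_{\phi_\sigma}(\xi+[\Delta,b_\sigma])$. Its component at $\sigma\in K_p$, $p\geq2$, is $\omega_{p-1}$ times
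\[(-1)^{p-1}P_{\phi_\sigma}[\Delta,b_\sigma]-\Big(b_{d_0\sigma}\cdot\phi_{\sigma[0,1]}+\sum_{i=1}^{p-1}(-1)^ib_{d_i\sigma}+(-1)^p\phi_{\sigma[p-1,p]}\cdot b_{d_p\sigma}\Big).\]
\end{prop}

\begin{proof}
The cubical family of $x+\eta y$ has the form $\phi_\sigma+\eta\Psi_\sigma$, with $\int\Psi_\sigma=b_\sigma$. This also holds for degenerate $\sigma$, since $\Psi_\sigma$ is then zero or pulled back from a smaller cube. By \eqref{Q}, the component of $m_1(y)$ in $L[1]$ is as stated, and its component at $\sigma$ is
\[w\big(d\Psi_\sigma+P_{\phi_\sigma}[\Delta,\Psi_\sigma]+P_{\phi_\sigma}\xi\big).\]
The last term survives only for $p=1$. The middle term equals $(-1)^{p-1}\omega_{p-1}P_{\phi_\sigma}[\Delta,b_\sigma]$. For the first term, Stokes' formula gives
\[\int d\Psi_\sigma=\sum_{i=1}^{p-1}(-1)^{i-1}\Big(\int_{s_i=1}\Psi_\sigma-\int_{s_i=0}\Psi_\sigma\Big).\]
The face $s_i=1$ contributes $b_{d_i\sigma}$. On the face $s_i=0$ we have
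\[\Psi_\sigma=\Psi_{\sigma[i,p]}\cdot\phi_{\sigma[0,i]}+\phi_{\sigma[i,p]}\cdot\Psi_{\sigma[0,i]} .\]
The first summand involves all the variables of that face only if $i=1$, and the second only if $i=p-1$. This gives the two remaining terms.
\end{proof}

\subsection{Equivalences of coherent diagrams}

Let $\nabla_m$ be the algebra of polynomial forms on the $m$-simplex. The Maurer--Cartan elements of $W$, their homotopies and their higher homotopies form the simplicial set $MC(W;\nabla_\bullet)$. The next theorem shows that its homotopy type is not an artefact of our gauge.

\begin{thm}\label{retract}
For every coherent diagram $(\Delta,\Phi)$ over $A$ there is a coherent diagram $(\Delta,\tilde\Phi)$ over $A[t,dt]$, natural in $A$, which equals $(\Delta,\Phi)$ at $t=0$ and is gauge-fixed at $t=1$. It is constant in $t$ if $\Phi$ is gauge-fixed.

Consequently $MC(W;\nabla_\bullet)$ is a strong deformation retract of the simplicial set of all coherent diagrams over $\nabla_\bullet$.
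\end{thm}

\begin{proof}
Suppose that $\tilde\Phi$ has been constructed on the $(p-1)$-skeleton, and let $\sigma\in K_p$ be non-degenerate. Let $E$ and $\tilde E$ be the forms that Lemma \ref{extend} attaches to $\Phi$ and $\tilde\Phi$, and put $\Phi^\circ=\Phi_\sigma+\tilde E-E$.

Let $J'\subset\Omega_{p-1}[t,dt]$ be the ideal of forms that vanish on the faces of the cube and at $t=0$. For any $\Psi$ with coefficients in $J'$, the form $\tilde\Phi_\sigma=\Phi^\circ+\Psi$ has the correct values on those faces and at $t=0$. Let $D$ be the total differential. By the induction hypothesis and Lemma \ref{bianchi}, 2), the form $\tilde\kappa=D\tilde\Phi_\sigma+P_{\tilde\Phi_\sigma}\Delta$ has coefficients in $J'$.

On $J'$ put $H'=H+w\int_0^t$. By \eqref{contr},
\[DH'+H'D=1,\qquad H'^2=0,\qquad(1-w)H'=H.\]
Extend $H'$ to all forms by a degree zero projection onto $J'$. The element $\zeta=-tG\Phi_\sigma$ has coefficients in $J'$ and satisfies $H'\zeta=0$. By Lemma \ref{fixed}, 1), there is a unique $\Psi$ with
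\[\Psi=D\zeta-H'\big(D\Phi^\circ+P_{\Phi^\circ+\Psi}\Delta\big).\]
Applying $H'$ gives $H'\Psi=\zeta$. Hence $H'D\Psi=\Psi-D\zeta$, which means that $H'\tilde\kappa=0$. Lemma \ref{bianchi}, 1) now gives
\[\tilde\kappa=H'D\tilde\kappa=-H'P_{\tilde\Phi_\sigma}[\Delta,\tilde\kappa],\]
so $\tilde\kappa=0$ by Lemma \ref{fixed}, 2).

Moreover $H\Psi=(1-w)\zeta=\zeta$. Thus $G\tilde\Phi_\sigma=(1-t)G\Phi_\sigma$, which vanishes at $t=1$. If $\Phi$ is gauge-fixed, then $\tilde E=E$ by induction and $\zeta=0$, so $\Psi=0$. The construction is natural by uniqueness, and Lemma \ref{extend} completes the induction.

For the last statement, a simplicial map from the $m$-simplex to the $1$-simplex induces a morphism $\nabla_m[t,dt]\to\nabla_m$. Applying these morphisms to $(\Delta,\tilde\Phi)$ defines the required simplicial homotopy.
\end{proof}

\section{Applications to Lie theory}\label{sec:lie}

\subsection{Diagrams of \li-algebras}\label{sec:linf}

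Fix a graded vector space $U_c$, of any dimension, for each object $c$ of $\sC$. Put
\[L=\prod_c\Coder(\overline{SU_c}),\qquad\overline{SU}=\bigoplus_{q\geq1}S^qU .\]
For an arrow $f\colon c\to c'$ write $U=U_c$ and $V=U_{c'}$, regarded as distinct copies even if $c=c'$. Following \cite[\S2.4]{FZ}, consider
\[\Coder\big(\overline{S(U\oplus V)}\big)\cong\Hom\big(\overline{S(U\oplus V)},U\oplus V\big)\]
and its natural projection $P$ onto $\ga_f=\Hom(\overline{SU},V)$. Give a map defined on $S^qU\otimes S^rV$ the weight $2q+r-2$ if it takes values in $U$, and $2q+r-1$ if it takes values in $V$. Let $L_f$ be the product of the components of weight $\geq0$, filtered by weight.

We map $L$ to $L_f$ by $\xi\mapsto\xi_c+\xi_{c'}$. For $\Phi\in\ga_f(R)$, let $\check\Phi$ be the $R$-linear coalgebra morphism with corestriction $\Phi$, and put $\Psi\circ\Phi=\Psi\check\Phi$.

\begin{prop}\label{linf}
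These choices form a V-data over $\sC$, and
\begin{equation}\label{PPhi}
P_\Phi\xi=\pr_V\big(\xi_{c'}\check\Phi-\check\Phi\,\xi_c\big)\qquad(\xi\in R\otimes L).
\end{equation}
\end{prop}

\begin{proof}
The bracket adds weights, $\ga_f$ is abelian of weight $\geq1$, and $\ker P$ consists of the coderivations that preserve $\overline{SU}$. So $(L_f,\ga_f,P)$ is a positive triple.

Let $\bar\Phi$ be the coderivation defined by $\Phi$. It is locally nilpotent, since it lowers the number of factors in $U$. Let $\pi_U$ and $\pi_V$ be the coalgebra projections onto $\overline{SU}$ and $\overline{SV}$. They intertwine $\xi$ with $\xi_c$ and with $\xi_{c'}$. From $\pi_U\bar\Phi=0$ we get $\pr_Ve^{\pm\bar\Phi}=\pr_V\pm\Phi\pi_U$. On $\overline{SU}$ it follows that $\pi_Ue^{\bar\Phi}=\id$ and $\pi_Ve^{\bar\Phi}=\check\Phi$. Substituting in $P_\Phi\xi=\pr_Ve^{-\bar\Phi}\xi e^{\bar\Phi}|_{\overline{SU}}$ gives \eqref{PPhi}.

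Composition is associative and unital. It is continuous because its component of arity $q$ involves only components of arity $\leq q$. By \eqref{PPhi}, $\Phi+\eps P_\Phi\Delta$ corresponds to the coalgebra morphism $(1+\eps\Delta_{c'})\check\Phi(1+\eps\Delta_c)^{-1}$. This gives \eqref{equiv} and $P_{1_c}\Delta=0$.
\end{proof}

By \eqref{PPhi}, a coherent diagram consists of $\li[1]$-structures on the spaces $U_c$ and of families of $\li[1]$-morphisms parametrized by cubes. Thm.~\ref{main} and \ref{retract} give the following extension of the result of \cite[\S2.4]{FZ}.

\begin{cly}\label{cor:linf}
For every small category $\sC$, formulas \eqref{rec} and \eqref{Q} define a curved $\li[1]$-structure on
\[W=\prod_{p\geq0}\ \prod_{c_0\to\dots\to c_p}\Hom\big(\overline{SU_{c_0}},U_{c_p}\big)[1-p],\]
where the arrows are not identities. Its Maurer--Cartan elements are the gauge-fixed coherent $\sC$-diagrams of $\li[1]$-algebras on the spaces $U_c$. Every coherent diagram is homotopic to one of these, and the twisted algebra $W^x$ governs the simultaneous deformations of all the algebras, morphisms and homotopies of $x$.
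\end{cly}

\begin{rem}
Here is the first component of $Q$ that involves a relation. For a triangle $\sigma=(g,f)$ write $a_\sigma=ds\,b$, and let $a_{\id_c}=1_c$. Then \eqref{rec} gives $\Phi_\sigma=\phi(s)+ds\,b$, where
\[\phi(s)=(1-s)\,a_g\circ a_f+s\,a_{gf}+\int_0^sv-s\int_0^1v,\qquad v(s)=P_{\phi(s)}[\Delta,b],\]
and
\[Q_\sigma=ds\Big(a_{gf}-a_g\circ a_f-\int_0^1v\Big).\]
If $\Delta$ has no components of arity $>2$ on the target, the equation for $\phi$ is affine. With $M=P[[\Delta,b],\cdot]$, solving it gives
\[Q_\sigma=ds\Big(\frac M{e^M-1}\big(a_{gf}-e^M(a_g\circ a_f)\big)-P[\Delta,b]\Big).\]
So the Bernoulli numbers of \cite{FM} appear. Note also that $Q_\sigma(0)\neq0$ if $gf$ is the identity of an object $c$ with $U_c\ne0$. This matches the curvature found in \cite{FMY} for a pair of inverse maps.
\end{rem}

\subsection{Diagrams of Lie algebras}

Let $\g$ be a functor from $\sC$ to Lie algebras, with morphisms $\phi_f$, and put $U_c=\g_c[1]$. Then $W$ is the total space of the normalized Gerstenhaber--Schack bicomplex
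\[C^{p,q}=\prod_{c_0\to\dots\to c_p}\Hom(\wedge^q\g_{c_0},\g_{c_p})\qquad(p\geq0,\ q\geq1),\]
with $C^{p,q}$ in degree $p+q-2$. The functor $\g$ defines an element $x\in MC(W)$.

\begin{cly}\label{cor:lie}
The $\li[1]$-algebra $W^x$ has the following properties.
\begin{itemize}
\item[1)] Up to the signs of Prop.~\ref{unary}, its unary bracket is the sum of the Chevalley--Eilenberg and simplicial differentials.
\item[2)] An element $(\tilde\mu,\tilde\phi)\in C^{0,2}\oplus C^{1,1}$ is a Maurer--Cartan element if and only if the brackets $[\cdot,\cdot]_c+\tilde\mu_c$ and the maps $\phi_f+\tilde\phi_f$ form a functor from $\sC$ to Lie algebras.
\item[3)] The gauge action of $W_{-1}=\prod_c\mathrm{End}(\g_c)$ on Maurer--Cartan elements is the infinitesimal action of $\prod_cGL(\g_c)$ by isomorphisms of diagrams.
\end{itemize}
\end{cly}

\begin{proof}
Differentiating \eqref{PPhi} in $\Phi$ shows that $P_{\phi_\sigma}[\Delta,\cdot]$ is the Chevalley--Eilenberg differential of $\g_{c_0}$ with values in $\g_{c_p}$. The maps $b\mapsto b\cdot\phi$ and $b\mapsto\phi\cdot b$ are precomposition with $\wedge^q\phi$ and postcomposition with $\phi$. Hence Prop.~\ref{unary} and \eqref{PPhi} give 1). Each $\ga_f$ lies in degrees $\geq0$, so 2) is Thm.~\ref{main}, 4).

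The gauge vector field of $z\in W_{-1}$ \cite[\S1.5]{FZ}, evaluated at a Maurer--Cartan element $(\Delta[1],(\psi_f))$ of $W$, is the unary bracket twisted by that element and applied to $z$. By Prop.~\ref{unary} it equals $\big([z,\Delta][1],(z_{c'}\psi_f-\psi_fz_c)_f\big)$. This is the derivative at the identity of $\Delta_c\mapsto g_c\Delta_cg_c^{-1}$ and $\psi_f\mapsto g_{c'}\psi_fg_c^{-1}$.
\end{proof}

For example, $\sC$ may be a poset of open sets, which gives presheaves of Lie algebras. It may also be a group, in which case a Lie algebra is deformed together with an action on it.

\section{Applications to algebras over operads}\label{sec:op}

We use the terminology of \cite{LV}. Let $\KC$ be the linearization of $\sC$. For a dg operad $\cA$, let $\cA_\sC$ be the coloured operad whose algebras are the functors from $\sC$ to $\cA$-algebras. Moving all arrows to the inputs gives
\[\cA_\sC(c_1,\dots,c_n;c)=\cA(n)\otimes\KC(c_1,c)\otimes\dots\otimes\KC(c_n,c),\]
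which we abbreviate to $\cA(n)\otimes\KC^{\otimes n}$. In particular $\cA\mapsto\cA_\sC$ preserves quasi-isomorphisms. Throughout, $\cM=(\Free(X),\partial)$ is a minimal operad, meaning that $X$ lies in arities $\geq2$ and $\partial X$ is decomposable.

\subsection{A criterion for resolutions}

Let $\cE$ be a quasi-free dg operad, coloured by the objects of $\sC$ and generated in arities $\geq1$. Let $\cR=\cE(1)$, and let $Y$ be the space of generators of arity $\geq2$. Discarding the terms with more than one factor in $Y$ turns
\[\widehat Y(n)=\cR\otimes Y(n)\otimes\cR^{\otimes n}\]
into a dg $(\cR,\cR^{\otimes n})$-bimodule. Here tensor products are taken with matching colours.

\begin{lem}\label{criterion}
Let $\pi\colon\cE\to\cM_\sC$ be a morphism of dg operads with $\pi(Y(n))\subset X(n)\otimes\KC^{\otimes n}$. Suppose that each $\widehat Y(n)$ is a semifree bimodule, and that the induced maps $\cR\to\KC$ and $\widehat Y(n)\to X(n)\otimes\KC^{\otimes n}$ are quasi-isomorphisms. Then $\pi$ is a quasi-isomorphism.
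\end{lem}

\begin{proof}
Filter both operads by the number of generators of arity $\geq2$. The filtrations are finite in each arity. The associated graded complexes are direct sums, over leaf-labelled rooted trees $T$ with vertices of arity $\geq2$, of complexes $\cE_T$ and $\cD_T$. For the trivial tree these are $\cR$ and $\KC$. If the root of $T$ carries the subtrees $T_1,\dots,T_k$, then
\[\cE_T=\widehat Y(k)\otimes_{\cR^{\otimes k}}\bigotimes_i\cE_{T_i},\qquad
\cD_T=\big(X(k)\otimes\KC^{\otimes k}\big)\otimes_{\KC^{\otimes k}}\bigotimes_i\cD_{T_i}.\]
In both cases the first factor is a semifree right module, so these are derived tensor products. By induction on $T$, every map $\cE_T\to\cD_T$ is a quasi-isomorphism.
\end{proof}

\subsection{Koszul operads}

Let $\cC$ be a graded cooperad with $\cC(0)=0$ and $\cC(1)=\KK$. Let $\cM$ be its cobar construction, so that $X=\overline\cC[-1]$. The minimal model of every Koszul operad has this form.

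The proof of Prop.~\ref{linf} uses only that $\overline{SU}$ is a cofree conilpotent coalgebra. It applies unchanged to the cofree $\cC$-coalgebra $\cC(U)$. Hence Cor.~\ref{cor:linf} holds for $\cM$-algebras and their $\infty$-morphisms, with $\cC(U_c)$ in place of $\overline{SU_c}$. Likewise Cor.~\ref{cor:lie} holds for associative, commutative, Poisson, Leibniz and pre-Lie algebras, with the corresponding cochain complexes.

Take $K=\NC$, and replace $L$ by its subalgebra of elements of arity $\geq2$. Let $\cE$ be the free coloured operad generated by a copy of $X$ for each object and a copy of $\cC[p-1]$ for each non-degenerate $p$-simplex, $p\geq1$. Elements $x\in W_0$ are then the same as representations of $\cE$ on the spaces $U_c$. In each arity, a component of $Q(x)$ is a finite sum of composites of components of $x$, and its expression does not depend on the $U_c$. So the equation $\partial x=-Q(x)$ defines a derivation $\partial$ of $\cE$.

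\begin{thm}\label{koszul}
We have $\partial^2=0$, and $(\cE,\partial)$ is a resolution of $\cM_\sC$.
\end{thm}

\begin{proof}
By \eqref{homological}, $\partial^2$ vanishes in every representation. Since $\cE$ acts faithfully on a free algebra with infinitely many generators of each colour, $\partial^2=0$.

Let $\pi$ send the copy of $X$ at an object to the corresponding copy in $\cM_\sC$, the unary generator of an edge to that arrow, and all other generators to zero. When the edges carry linear maps that form a functor and commute with $\Delta$, and the other components of $x$ vanish, the constant family solves \eqref{rec} and all $\kappa_\sigma$ are zero. Hence $\pi$ commutes with the differentials. We check the hypotheses of Lemma \ref{criterion}.

In arity one, composition is bilinear and $\Delta$ does not occur. By the formulas of Stokes and Fubini, the differential of the generator $b_\sigma$ is a signed sum of the inner faces $b_{d_i\sigma}$ and of the products $b_{\sigma[i,p]}b_{\sigma[0,i]}$. A degenerate edge counts as an identity and other degenerate faces count as zero. Filter $\cR$ by the total number of non-identity arrows. Only the products survive in the associated graded complex. There, a string of $m\geq2$ arrows spans a tensor product of $m-1$ acyclic two-term complexes. What remains is spanned by identities and single arrows, so $\cR\to\KC$ is a quasi-isomorphism.

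In \eqref{Q}, the term $wd\Phi_\sigma$ depends only on boundary values, and every summand of $P_{\Phi_\sigma}\Delta$ contains a factor $\Delta$. So the differential of a generator of $\widehat Y(n)$ involves only generators of $Y$ attached to simplices of lower dimension. Thus $\widehat Y(n)$ is semifree, and it is quasi-isomorphic to its base change $\KC\otimes Y(n)\otimes\KC^{\otimes n}$.

The differential of the base change is the linearization of $-Q$ at $\Delta=0$ and at a functor with linear maps $\phi_f$. By Prop.~\ref{unary} and \eqref{PPhi}, this complex is $X(n)$ tensored with the normalized bar resolution of the left $\KC$-module $\KC^{\otimes n}$. Its augmentation is $\pi$, which is therefore a quasi-isomorphism onto $X(n)\otimes\KC^{\otimes n}$.
\end{proof}

Thus our formulas supply explicitly the input required by the method of \cite{FMY}. This includes Koszul operads such as that of Gerstenhaber algebras, whose generators have different degrees and which are not covered by \cite{Do}.

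\subsection{Arbitrary operads}

If explicit tails are not required, the same criterion handles every operad with a minimal model and every resolution of the category.

Let $\cR=(\Free(F),\partial)\to\KC$ be a free resolution. We assume that $F$ lies in degrees $\leq0$ and that $F^0$ has a basis whose elements map to arrows. For each $n$ choose a dg functor $\dd\cdot_n\colon\cR\to\cR^{\otimes n}$, with values in symmetric tensors, such that $\dd f_n=f^{\otimes n}$ on that basis. Such functors exist, by lifting the diagonal of $\sC$ one degree at a time and symmetrizing \cite[\S3.2]{Do}.

Let $\cB$ be the free $\cR$-bimodule on generators $e_c$ of degree $0$, one for each object, and $e_f$ of degree $|f|-1$, depending linearly on $f\in F$. Extend $f\mapsto e_f$ to a derivation $r\mapsto e_r$ of degree $-1$ from $\cR$ to $\cB$. For $f\colon c\to c'$ put
\[\partial e_c=0,\qquad\partial e_f=fe_c-e_{c'}f-e_{\partial f}.\]
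This is the standard bimodule resolution of $\cR$. It is the cone of the first map in the exact sequence
\begin{equation}\label{ses}
0\to\cR\otimes F\otimes\cR\to\cR\otimes\cR\to\cR\to0 ,
\end{equation}
which splits as a sequence of right modules. Let $\cR$ act on $\cR^{\otimes n}$ through $\dd\cdot_n$, and consider the semifree bimodule
\[\widehat Y(n)=X(n)\otimes\cB\otimes_\cR\cR^{\otimes n}.\]
It is generated by the elements $x_c=x\otimes e_c$ and $x_f=x\otimes e_f$. Writing $x_r=x\otimes e_r$, its differential is
\begin{equation}\label{principal}
\partial_0x_c=0,\qquad\partial_0x_f=(-1)^{|x|}\Big((-1)^{|x||f|}f\,x_c-x_{c'}\dd f_n-x_{\partial f}\Big).
\end{equation}
Up to sign conventions, these are the generators and the principal part considered by Markl and Doubek.

\begin{thm}\label{markl}
Let $\cA$ be any dg operad with a minimal model $\cM=(\Free(X),\partial)$, and let $\sC$ and $\cR$ be as above. Then $\cA_\sC$ has a free resolution $\cE$ generated by $F$, the $x_c$ and the $x_f$. Its differential extends that of $\cR$ and satisfies, for $x\in X(n)$,
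\[\partial x_c=(\partial x)_c,\qquad\partial x_f=\partial_0x_f+\tau(x_f).\]
The tail $\tau(x_f)$ lies in the suboperad $\cE^{<n}$ generated in arities $<n$. More precisely, it lies in the ideal $I\subset\cE^{<n}$ generated by $F^{<0}$ and by the generators $x'_{f'}$ of arity $<n$.
\end{thm}

The induction on arity below follows the pattern of \cite[Thm.~7]{Ma}, and the enlargement of the ideal by $F^{<0}$ follows \cite{Do}. The use of $\cB$ and of Lemma \ref{criterion} is what removes the hypotheses on $\cA$.

\begin{proof}
Define $\pi\colon\cE\to\cM_\sC$ by the given map on $\cR$, by $\pi(x_c)=x_c$ and by $\pi(x_f)=0$. Since \eqref{ses} splits on the right, the maps
\[\widehat Y(n)\to X(n)\otimes\cR^{\otimes n}\to X(n)\otimes\KC^{\otimes n}\]
are quasi-isomorphisms. An element of $\cE^{<n}(n)$ has at least two factors of arity $\geq2$. So for any differential of the stated form, the bimodule of Lemma \ref{criterion} is $(\widehat Y(n),\partial_0)$ and that lemma applies. As $\cM_\sC\to\cA_\sC$ is a quasi-isomorphism, it remains to construct the tails so that $\partial^2=0$ and $\pi\partial=\partial\pi$.

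Suppose this has been done on $\cE^{<n}$; for $n=2$ we have $\cE^{<2}=\cR$. Let $\cM^{<n}\subset\cM$ be the suboperad generated in arities $<n$. The map $\pi\colon\cE^{<n}\to(\cM^{<n})_\sC$ is surjective, and it is a quasi-isomorphism by Lemma \ref{criterion}. Hence its kernel $Z$ is acyclic.

We claim that $Z=I+\partial I$. The right hand side is an ideal contained in $Z$. The quotient of $\cE^{<n}$ by it is generated by $F^0$ and the $x_c$. In that quotient $\partial F^{-1}=0$, and \eqref{principal} gives $fx_c=x_{c'}f^{\otimes k}$ for $x\in X(k)$, $k<n$, and basis elements $f$ of $F^0$. These relations present $(\cM^{<n})_\sC$, which proves the claim.

We now construct an $S_n$-equivariant bimodule map $\tau\colon\widehat Y(n)\to\cE^{<n}(n)$ of degree one, such that
\begin{equation}\label{tau}
\partial\tau+\tau\partial_0=0,\qquad\pi\tau=\partial\pi .
\end{equation}
Put $\tau(x_c)=(\partial x)_c$ and proceed by descending induction on $|f|$. The element $\partial_0x_f$ involves only generators already treated, so $z=\tau(\partial_0x_f)$ is defined. By \eqref{tau},
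\[\partial z=-\tau\partial_0^2x_f=0,\qquad\pi z=\partial\pi\partial_0x_f=0 .\]
So $z$ is a cycle of $Z$, and $z=-\partial(i+\partial i')=-\partial i$ for some $i,i'\in I$. Put $\tau(x_f)=i$, choosing $i$ linearly in $x$ and $f$ and averaging over $S_n$. Then \eqref{tau} holds on $x_f$.

Finally, set $\partial=\partial_0+\tau$ on the generators of arity $n$. By \eqref{tau} we have $\partial^2=0$ and $\pi\partial=\partial\pi$, which completes the induction.
\end{proof}

\begin{rem}
For a single arrow with its trivial resolution, the tails lie in the ideal generated by the $x'_{f'}$ of lower arity alone \cite[Thm.~7]{Ma}. This stronger statement is false in general, so $F^{<0}$ cannot be omitted from Thm.~\ref{markl}.

To see this, take the Lie operad and $\sC=\{0\to1\}$, resolved by $F=\langle f,g,h\rangle$ with $\partial h=f-g$. Let $x$ be the ternary generator, so that $\partial x$ is the Jacobiator. Suppose that all tails lie in the smaller ideal. In the equation $\partial^2x_h=0$, consider the terms in which two brackets of colour $1$, arranged as $[[\cdot,\cdot],\cdot]$, are applied to three elements of $F$. They give $\dd h_3\in\dd F_2\otimes F$.

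The terms of $\dd h_3$ that end in $h$ are therefore $(\alpha f\otimes f+\beta g\otimes g)\otimes h$, and they determine $\dd h_3$ by symmetry. In $\partial\dd h_3=f^{\otimes3}-g^{\otimes3}$, the coefficient of $f\otimes f\otimes f$ gives $3\alpha=1$, while that of $f\otimes f\otimes g$ gives $\alpha=0$. This is a contradiction.
\end{rem}

\end{document}
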